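\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\etr}{\mathrm{etr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}

\title{A convex-order Gaussian product inequality for diagonal blocks of Wishart and unitarily invariant random matrices}
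\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian product inequality (GPI) and its analog for Wishart principal minors compare moments. This paper proves a comparison of distributions. For a complex Wishart matrix with arbitrary shape and scale, every sum of increasing functions of the spectra of the standardized diagonal blocks dominates its independent counterpart in the convex order. In particular, disjoint principal minors are positively upper orthant dependent, so the product inequality holds for all monotone functions of them. The result follows from a theorem valid for every unitarily invariant Hermitian random matrix. For real $p\times p$ Wishart matrices whose degrees of freedom are even or exceed $2p-2$, the same conclusions hold for diagonal entries and block traces, although they fail for one degree of freedom. Real minors satisfy an upper orthant bound with an explicit loss that does not depend on the number of blocks. Finally, the eigenvalues of a real noncentral Wishart matrix are shown to increase stochastically with the noncentrality. This gives an exact real inequality in the one-factor case and answers the question of Perlman and Olkin on the monotonicity of the power of MANOVA tests.
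\end{abstract}

\section{Introduction}\label{sec:intro}

The Gaussian product inequality (GPI), put forward by Frenkel \cite{Frenkel} and by Li and Wei \cite{LiWei}, says that the absolute product moments of a centered Gaussian vector with given variances are smallest under independence. Genest, Ouimet and Richards \cite{GOR} proposed a matrix version. If $\X\sim\mathcal{W}_p(\alpha,\Sigma)$ is a real Wishart matrix with $\alpha>p-1$ and diagonal blocks $\X_{11},\ldots,\X_{dd}$ of sizes $p_1,\ldots,p_d$, it reads
\begin{equation}\label{eq:moments}
\EE\left(\prod_{i=1}^d|\X_{ii}|^{\nu_i}\right)\geq\prod_{i=1}^d\EE(|\X_{ii}|^{\nu_i}),\qquad \nu_1,\ldots,\nu_d\in[0,\infty).
\end{equation}
They also conjectured a correlation inequality for the lower tails $\{|\X_{ii}|\leq t_i\}$, which would account for their results on negative exponents.

The statement that would similarly account for \eqref{eq:moments} is positive upper orthant dependence,
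\begin{equation}\label{eq:puod}
\PP\left(\bigcap_{i=1}^d\{|\X_{ii}|\geq t_i\}\right)\geq\prod_{i=1}^d\PP(|\X_{ii}|\geq t_i),\qquad t_1,\ldots,t_d\in[0,\infty).
\end{equation}
It amounts to \eqref{eq:moments} with arbitrary nonnegative nondecreasing functions in place of the powers. Its relevance to the GPI was stressed by Edelmann, Richards and Royen \cite{ERR}. For $d\geq3$, it does not follow from lower-tail inequalities.

The closest earlier results are the following.
\begin{enumerate}[label=(\alph*)]
\item Khatri \cite{Khatri} obtained the upper orthant inequality for absolute values of Gaussian variables whose correlations have the one-factor form $b_ib_j$. \label{item:a}

\item Scott \cite{Scott} asserted it for all correlations, but \v{S}id\'ak \cite{Sidak} showed that this is wrong. Thus \eqref{eq:puod} fails for $\alpha=1$ and $1\times1$ blocks. The weaker Gaussian minimum conjecture also fails in every dimension $d\geq3$; see \cite{ZMH}. \label{item:b}

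\item For complex Gaussian vectors, the GPI with even exponents is due to Arias-de-Reyna \cite{Arias}. Barthe and Cordero-Erausquin \cite{BC} extended it to circularly symmetric plurisubharmonic functions. A deterministic relative is the complex plank theorem of Ball \cite{Ball}. \label{item:c}

\item Ouimet and Greaves \cite{OG} proved the real GPI in all dimensions and for all positive exponents; see also Mart\'inez and Ortega-Moreno \cite{MO}. \label{item:d}

\item Zhao \cite{Zhao1} and Wang \cite{Wang} proved \eqref{eq:moments}. Wang's subharmonicity method also covers complex and quaternionic Wishart matrices and gives some functional extensions. \label{item:e}

\item Zhao \cite{Zhao2} derived the lower-tail conjecture of \cite{GOR} from Royen's interpolation \cite{Royen}, and compared two groups of blocks through smooth functions of their log-determinants that satisfy positivity conditions on mixed derivatives. \label{item:f}
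\end{enumerate}
The arguments in \ref{item:e} and \ref{item:f} separate one group of blocks from another. That step is false for general increasing functions (Remark~\ref{rem:grouped}), so \eqref{eq:puod} requires a different method.

The first and principal objective of this paper is to prove \eqref{eq:puod} for all complex Wishart matrices, in a considerably stronger form. Determinants are replaced by arbitrary increasing functions of the eigenvalues of the standardized blocks, and the product is replaced by an arbitrary convex function of a sum (Theorem~\ref{thm:wishart}). Gaussianity plays no role: the comparison holds for every unitarily invariant random matrix, even one with a fixed spectrum (Theorem~\ref{thm:main}).

The proof replaces the random matrix by a large irreducible representation of the general linear group. Each function of a block becomes a self-adjoint operator. When the function is increasing, a change of correlations moves the upper spectral subspaces of all these operators by one and the same linear map. A dimension count then gives majorization. Two classical ideas are used here. Bounding traces by dimensions of intersections with spectral subspaces goes back to Hersch and Zwahlen \cite{HZ}. The passage from large representations to unitary orbits is the classical limit of Simon \cite{Simon} and Heckman \cite{Heckman}. The versions needed are proved below.

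The second objective is to draw the consequences for real Wishart matrices (Corollary~\ref{cor:real}). If $\alpha$ is even or $\alpha>2p-2$, then \eqref{eq:puod} holds for $1\times1$ blocks and every $\Sigma$. Hence the inequality refuted in \ref{item:b} is true for sample variances with these degrees of freedom. For larger blocks, \eqref{eq:puod} holds after giving up at most $p_i-1$ degrees of freedom in the $i$th factor on the right.

The third objective is to extend \ref{item:a}, without loss, to the spectra of real blocks (Corollary~\ref{cor:factor}). This rests on a stochastic monotonicity property of noncentral Wishart eigenvalues (Theorem~\ref{thm:noncentral}), which also answers a question left open by Perlman and Olkin \cite{PO} (Corollary~\ref{cor:power}).

Section~\ref{sec:prelim} introduces the notation and three propositions on which Theorem~\ref{thm:main} rests. Section~\ref{sec:main} presents the results and Section~\ref{sec:proofs} their proofs. Section~\ref{sec:extension} explains where the method stops, and Appendix~\ref{app:A} collects auxiliary facts. The following natural statement is \emph{not} proved here in full generality.

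\begin{conjecture}\label{conj}
Inequality \eqref{eq:puod} holds for every real Wishart matrix with $\alpha>p-1$ and all block sizes.
\end{conjecture}

\section{Definitions and preliminary results}\label{sec:prelim}

Let $\mathcal{H}^p$ be the space of $p\times p$ Hermitian matrices, $\mathcal{H}_+^p$ its nonnegative definite cone, and $\mathcal{S}_+^p$ the set of real matrices in $\mathcal{H}_+^p$. Write $|X|$ for the determinant, $\etr(X)=\exp\{\tr(X)\}$, and $\lambda(X)$ for the vector of eigenvalues of $X\in\mathcal{H}^p$ in nonincreasing order. Inequalities between vectors and monotonicity of functions on $\R^q$ are understood coordinatewise. All functions are Borel.

Throughout, $p=p_1+\cdots+p_d$, and $J_1,\ldots,J_d$ are the consecutive intervals of $\{1,\ldots,p\}$ of lengths $p_1,\ldots,p_d$. The principal submatrix of $X$ on an index set $S$ is $X_S$, and $X_{ii}=X_{J_i}$.

\begin{definition}\label{def:wishart}
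Let $\alpha,\beta\in\N\cup(p-1,\infty)$, where $\N=\{1,2,\ldots\}$. For $\Sigma\in\mathcal{S}_+^p$, the real Wishart law $\mathcal{W}_p(\alpha,\Sigma)$ on $\mathcal{S}_+^p$ is determined by
\[
\EE\{\etr(-T\X)\}=|I_p+2T\Sigma|^{-\alpha/2},\qquad T\in\mathcal{S}_+^p.
\]
For $\Sigma\in\mathcal{H}_+^p$, the complex Wishart law $\mathcal{CW}_p(\beta,\Sigma)$ on $\mathcal{H}_+^p$ is determined by
\[
\EE\{\etr(-T\X)\}=|I_p+T\Sigma|^{-\beta},\qquad T\in\mathcal{H}_+^p.
\]
The matrix $\Sigma$ may be singular, but its blocks $\Sigma_{ii}$ are always assumed to be invertible.
\end{definition}

\begin{remark}\label{rem:wishart}
The Laplace transforms give three facts. First, $\HH\sim\mathcal{CW}_p(\beta,I_p)$ has independent diagonal blocks and is \emph{unitarily invariant}, meaning that $U\HH U^*$ has the law of $\HH$ for every unitary $U$. Second, $\Sigma^{1/2}\HH\Sigma^{1/2}\sim\mathcal{CW}_p(\beta,\Sigma)$. Third, if $\Sigma$ is real, then the entrywise real part of a $\mathcal{CW}_p(\beta,2\Sigma)$ matrix has law $\mathcal{W}_p(2\beta,\Sigma)$.
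\end{remark}

\begin{definition}\label{def:increasing}
A map $f:\mathcal{H}^q\to\R$ is \emph{spectrally increasing} if there exist a unitary matrix $Q$, a partition of $\{1,\ldots,q\}$ into intervals $S_1,\ldots,S_r$, called \emph{cells}, and a nondecreasing function $F:\R^q\to\R$ such that
\[
f(X)=F\big[\lambda\{(Q^*XQ)_{S_1}\},\ldots,\lambda\{(Q^*XQ)_{S_r}\}\big].
\]
\end{definition}

A single cell gives all nondecreasing functions of the ordered eigenvalues, including the determinant on $\mathcal{H}_+^q$. Cells of length one give, for instance, $X\mapsto\tr(CX)$ for every $C\in\mathcal{H}_+^q$. A nondecreasing function of a spectrally increasing map is spectrally increasing.

\begin{definition}\label{def:cx}
For integrable random variables $Y$ and $Z$, write $Y\cx Z$ if $\EE\{\Psi(Y)\}\leq\EE\{\Psi(Z)\}$ for every convex $\Psi:\R\to\R$.
\end{definition}

When $\EE(Y)=\EE(Z)$, it suffices to test the functions $\Psi(x)=(x-t)_+$; see \cite[Section~3.A]{SS}. Hence this order is preserved by mixtures and by $L^1$ limits.

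For a self-adjoint operator $A$ on a finite-dimensional Hilbert space, let $\mathcal{E}_t(A)$ be the sum of its eigenspaces with eigenvalue at least $t$. The next proposition is the source of the convex order.

\begin{proposition}\label{prop:flags}
Let $A_1,\ldots,A_d,B_1,\ldots,B_d$ be self-adjoint operators on a finite-dimensional Hilbert space. Suppose that the $B_i$ commute, and that there is an invertible operator $G$ with
\[
\mathcal{E}_t(A_i)=G\,\mathcal{E}_t(B_i)\qquad\text{for all } t\in\R \text{ and } i\in\{1,\ldots,d\}.
\]
Then $\tr\{\Psi(A_1+\cdots+A_d)\}\geq\tr\{\Psi(B_1+\cdots+B_d)\}$ for every convex $\Psi:\R\to\R$.
\end{proposition}

The operators to which this will be applied are built from the following data.
\begin{itemize}
\item Each $J_i$ is divided into cells. For $X\in\mathcal{H}^{p_i}$, the vector $\Lambda_i(X)\in\R^{p_i}$ lists the ordered spectra of the corresponding principal submatrices of $X$.
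\item $F_i:\R^{p_i}\to\R$ is a function, for each $i$.
\item $V=(V_1,\ldots,V_d)$ is a complex $p\times p$ matrix whose column blocks satisfy $V_i^*V_i=I_{p_i}$, and $U_i$ is a unitary matrix whose $i$th column block is $V_i$.
\item $\mu=(\mu_1\geq\cdots\geq\mu_p)$ is a vector of nonnegative integers with sum $m$.
\end{itemize}

For $N\in\N$, let $\pi_N$ be the irreducible polynomial representation of $\mathrm{GL}_p(\C)$ with highest weight $N\mu$. Its space $\V_N$ carries an inner product for which unitary matrices act unitarily. The derived representation $\dot\pi_N$ then satisfies $\dot\pi_N(M)^*=\dot\pi_N(M^*)$. Put $\tau_N=\tr(\cdot)/\dim\V_N$.

Let $E_{ab}$ be the matrix units. For a cell $S$, let $\mathfrak{gl}_S$ be the span of the $E_{ab}$ with $a,b\in S$, and let $\mathfrak{l}_i$ be the direct sum of the $\mathfrak{gl}_S$ over the cells $S\subseteq J_i$. Under $\mathfrak{l}_i$, the space $\V_N$ is an orthogonal sum of isotypic components. These are labelled by highest weights $\kappa\in\{0,\ldots,Nm\}^{p_i}$ that are nonincreasing along each cell.

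\begin{definition}\label{def:operators}
Let $B_i$ be the self-adjoint operator on $\V_N$ that acts as the scalar $F_i(\kappa/N)$ on the $\mathfrak{l}_i$-isotypic component labelled $\kappa$, and let
\[
A_i=\pi_N(U_i)\,B_i\,\pi_N(U_i)^*.
\]
\end{definition}

The $B_i$ commute, because each is scalar on every isotypic component of $\mathfrak{l}_1\oplus\cdots\oplus\mathfrak{l}_d$. Monotonicity enters only through the first of the next two propositions.

\begin{proposition}\label{prop:invariance}
If $V$ is invertible and $F_i$ is nondecreasing, then $\mathcal{E}_t(A_i)=\pi_N(V)\,\mathcal{E}_t(B_i)$ for every $t\in\R$.
\end{proposition}

\begin{proposition}\label{prop:limit}
Let $\HH=U\diag(\mu)U^*$, where $U$ is a Haar unitary matrix. If $F_1,\ldots,F_d$ and $\Psi:\R\to\R$ are continuous, then
\[
\lim_{N\to\infty}\tau_N\{\Psi(A_1+\cdots+A_d)\}=\EE\,\Psi\left[\sum_{i=1}^dF_i\{\Lambda_i(V_i^*\HH V_i)\}\right].
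\]
\end{proposition}

\section{Main results}\label{sec:main}

The central theorem says that compressions of a unitarily invariant matrix to several subspaces are least positively dependent when the subspaces are mutually orthogonal.

\begin{theorem}\label{thm:main}
Let $\HH$ be a unitarily invariant random element of $\mathcal{H}^p$. For each $i\in\{1,\ldots,d\}$, let $V_i$ be a complex $p\times p_i$ matrix with $V_i^*V_i=I_{p_i}$, and let $f_i:\mathcal{H}^{p_i}\to\R$ be spectrally increasing with $f_i(\HH_{ii})$ integrable. Then
\[
\sum_{i=1}^df_i(\HH_{ii})\cx\sum_{i=1}^df_i(V_i^*\HH V_i).
\]
\end{theorem}

No assumption is made on the relative position of the $V_i$ or on the law of the spectrum of $\HH$. The theorem therefore covers the Gaussian, Laguerre and Jacobi unitary ensembles, Haar random projections, and, in rank one, complex elliptical vectors. In the Wishart case the blocks on the left are independent, which gives the following.

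\begin{theorem}\label{thm:wishart}
Let $\X\sim\mathcal{CW}_p(\beta,\Sigma)$, with any $\beta\in\N\cup(p-1,\infty)$. Put $\Y_i=\Sigma_{ii}^{-1/2}\X_{ii}\Sigma_{ii}^{-1/2}$, and let $\Y_1^\star,\ldots,\Y_d^\star$ be independent with the same marginal laws. Let $f_1,\ldots,f_d$ be spectrally increasing.
\begin{enumerate}[label=(\roman*)]
\item If the $f_i(\Y_i)$ are integrable, then $\sum_{i=1}^df_i(\Y_i^\star)\cx\sum_{i=1}^df_i(\Y_i)$.
\item If $h_1,\ldots,h_d:\R\to[0,\infty)$ are all nondecreasing, or all nonincreasing, then
\[
\EE\left[\prod_{i=1}^dh_i\{f_i(\Y_i)\}\right]\geq\prod_{i=1}^d\EE\big[h_i\{f_i(\Y_i)\}\big].
\]
\end{enumerate}
In particular, the minors $|\X_{11}|,\ldots,|\X_{dd}|$ satisfy \eqref{eq:puod}.
\end{theorem}

Part (ii) contains the complex case of \eqref{eq:moments} from \ref{item:e}, its analog for negative exponents, and both orthant inequalities. It applies equally to the smallest or largest eigenvalues of the standardized blocks. Part (i) says more. For example, the number of minors exceeding given thresholds dominates, in the convex order, a sum of independent Bernoulli variables with the same success probabilities.

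\begin{remark}\label{rem:grouped}
Part (ii) has no version that splits the blocks into two groups. Let $Z,W$ be independent standard complex Gaussian variables and consider the vector $(Z,W+\varepsilon Z,W-\varepsilon Z)$. Expanding the Gaussian measure of a union of two nearly concentric unit discs gives, for some $c>0$,
\[
\PP(|W+\varepsilon z|>1,\ |W-\varepsilon z|>1)=e^{-1}-c\,\varepsilon|z|+O(\varepsilon^2|z|^2).
\]
For small $\varepsilon>0$, the event that the last two coordinates both exceed $1$ in modulus is therefore negatively correlated with $\{|Z|>1\}$.
\end{remark}

In the next result, $\chi^2_a$ denotes a chi-square variable with $a$ degrees of freedom, with $\chi_a^2=0$ if $a\leq0$. The chi-square factors in a product are independent.

\begin{corollary}\label{cor:real}
Let $\X\sim\mathcal{W}_p(\alpha,\Sigma)$ be real, where $\alpha$ is an even integer or $\alpha>2p-2$.
\begin{enumerate}[label=(\roman*)]
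\item Let $C_i\in\mathcal{S}_+^{p_i}$ and $T_i=\tr(C_i\X_{ii})$, and let $T_1^\star,\ldots,T_d^\star$ be independent with the same marginal laws. Then $\sum_ih_i(T_i^\star)\cx\sum_ih_i(T_i)$ for all nondecreasing $h_i$ with $h_i(T_i)$ integrable. In particular,
\begin{equation}\label{eq:traces}
\PP\left(\bigcap_{i=1}^d\{T_i\geq t_i\}\right)\geq\prod_{i=1}^d\PP(T_i\geq t_i).
\end{equation}
\item For all nondecreasing $h_1,\ldots,h_d:\R\to[0,\infty)$,
\[
\EE\left\{\prod_{i=1}^dh_i(|\X_{ii}|)\right\}\geq\prod_{i=1}^d\EE\left\{h_i\left(|\Sigma_{ii}|\prod_{j=0}^{p_i-1}\chi^2_{\alpha-2j}\right)\right\}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
The exact law of $|\X_{ii}|$ has $\chi^2_{\alpha-j}$ in place of $\chi^2_{\alpha-2j}$. Since $\alpha-2j\geq(\alpha-p_i+1)-j$, part (ii) loses at most $p_i-1$ degrees of freedom in block $i$, whatever $d$ and $\Sigma$ may be. For $1\times1$ blocks it loses nothing. Thus the usual upper confidence bounds for the variances of a normal vector hold simultaneously with probability at least the product of their levels.
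\end{remark}

\begin{remark}\label{rem:one}
Some restriction on $\alpha$ is necessary, as recalled in \ref{item:b}. Let $Z_1,Z_2,Z_3$ be the projections of a standard Gaussian vector $G\in\R^2$ on three lines at mutual angles $\pi/3$. Then $\min_i|Z_i|\leq\|G\|/2$, so $\PP(\min_i|Z_i|\geq t)\leq e^{-2t^2}$. The product of the marginal probabilities is $e^{-3t^2/2+o(t^2)}$. Hence \eqref{eq:traces} fails for $\alpha=1$, and Theorem~\ref{thm:main} fails for orthogonally invariant real matrices.
\end{remark}

For a fixed spectrum, Theorem~\ref{thm:main} gives a Schur--Horn theorem for nonorthogonal vectors. The case $\mu=(1,0,\ldots,0)$ is Ball's theorem from \ref{item:c}.

\begin{corollary}\label{cor:horn}
Let $v_1,\ldots,v_p\in\C^p$ be unit vectors, and let $(t_1,\ldots,t_p)$ be majorized by $\mu\in\R^p$. Then some $H\in\mathcal{H}^p$ with spectrum $\mu$ satisfies $v_i^*Hv_i\geq t_i$ for every $i$.
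\end{corollary}

The remaining results concern real matrices and are proved by another method.

\begin{theorem}\label{thm:noncentral}
Let $G$ be a $q\times n$ matrix of independent real standard Gaussian variables. Let $M,M'$ be real $q\times n$ matrices with $\lambda(MM^\top)\leq\lambda(M'M'^\top)$. Then, for every bounded nondecreasing $F:\R^q\to\R$,
\[
\EE\,F\big[\lambda\{(M+G)(M+G)^\top\}\big]\leq\EE\,F\big[\lambda\{(M'+G)(M'+G)^\top\}\big].
\]
\end{theorem}

The proof adapts the well-known order-preserving coupling of Dyson's Brownian motion \cite[Section~4.3]{AGZ} to the Wishart eigenvalue process.

\begin{corollary}\label{cor:factor}
Let $\X\sim\mathcal{W}_{dq}(\alpha,\Sigma)$ be real with $\alpha\in\N$. Suppose that $\Sigma_{ii}=I_q$ and $\Sigma_{ij}=b_ib_jI_q$ for $i\neq j$, where $b_i\in[-1,1]$. Then, for all nondecreasing $F_i:\R^q\to[0,\infty)$,
\[
\EE\left[\prod_{i=1}^dF_i\{\lambda(\X_{ii})\}\right]\geq\prod_{i=1}^d\EE\big[F_i\{\lambda(\X_{ii})\}\big].
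\]
\end{corollary}

In the canonical MANOVA model, $Y$ and $Z$ are real matrices of sizes $q\times r$ and $q\times n$, with $n\geq q$. Their columns are independent and Gaussian with a common invertible covariance matrix $\Sigma$, and $\EE(Y)=M$, $\EE(Z)=0$. Invariant tests of $M=0$ depend on the roots $\ell$, and their power on the noncentrality $\omega$, where
\[
\ell=\lambda\{(ZZ^\top)^{-1/2}YY^\top(ZZ^\top)^{-1/2}\},\qquad \omega=\lambda(\Sigma^{-1/2}MM^\top\Sigma^{-1/2}).
\]

\begin{corollary}\label{cor:power}
Every test whose critical function is nondecreasing in $\ell$ has power nondecreasing in $\omega$. This includes the Bartlett--Nanda--Pillai trace test, based on $\sum_j\ell_j/(1+\ell_j)$, at every level.
\end{corollary}

\begin{remark}
Das Gupta, Anderson and Mudholkar \cite{DAM} proved monotonicity under a convexity condition on the acceptance region. Perlman and Olkin \cite{PO} proved that all tests in Corollary~\ref{cor:power} are unbiased, and left the monotonicity of their power open. Groeneboom and Truax \cite{GT} showed that the approach through the FKG condition fails in general. No earlier proof of the general statement is known to the author.
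\end{remark}

\section{Proofs}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:flags}}]
Choose a common orthonormal eigenbasis $e_1,\ldots,e_D$ of the $B_i$, ordered so that the eigenvalues $s_1,\ldots,s_D$ of $\sum_iB_i$ are nonincreasing. Fix $r\in\{1,\ldots,D\}$ and put $L=\mathrm{span}(e_1,\ldots,e_r)$. Write $\Pi_K$ for the orthogonal projection onto a subspace $K$.

For any subspaces $K$ and $K'$, the operator $\Pi_K\Pi_{K'}\Pi_K$ is nonnegative and equals the identity on $K\cap K'$. Thus $\tr(\Pi_K\Pi_{K'})\geq\dim(K\cap K')$. Consequently,
\[
\tr(\Pi_{GL}\Pi_{\mathcal{E}_t(A_i)})\geq\dim\{GL\cap G\mathcal{E}_t(B_i)\}=\dim\{L\cap\mathcal{E}_t(B_i)\}=\tr(\Pi_L\Pi_{\mathcal{E}_t(B_i)}).
\]
The last equality holds because both subspaces are spanned by basis vectors. When $r=D$, there is equality throughout.

If $c$ lies below the spectrum of a self-adjoint operator $A$, then $A=cI+\int_c^\infty\Pi_{\mathcal{E}_t(A)}\,\rd t$. Integrating over $t$ therefore gives $\tr(\Pi_{GL}A_i)\geq\tr(\Pi_LB_i)$. Summing over $i$,
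\[
\tr\{\Pi_{GL}(A_1+\cdots+A_d)\}\geq s_1+\cdots+s_r,
\]
with equality when $r=D$. By Ky Fan's maximum principle, the left-hand side is at most the sum of the $r$ largest eigenvalues of $\sum_iA_i$. Hence the spectrum of $\sum_iA_i$ majorizes $(s_1,\ldots,s_D)$. The Hardy--Littlewood--P\'olya inequality \cite{MOA} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:invariance}}]
Let $\mathcal{G}_i$ be the group of invertible $p\times p$ matrices that fix the coordinate vectors $e_a$, $a\in J_i$. As a space, it is the product of $\mathrm{GL}_{p-p_i}(\C)$ and a vector space, so it is connected. Its Lie algebra is spanned by the $E_{ac}$ with $c\notin J_i$. The first step is to show that each $\dot\pi_N(E_{ac})$ with $c\notin J_i$ preserves $\mathcal{E}_t(B_i)$.

If $a\notin J_i$, then $E_{ac}$ commutes with $\mathfrak{l}_i$, so it preserves every $\mathfrak{l}_i$-isotypic component.

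Suppose instead that $a$ lies in a cell $S\subseteq J_i$. View $\C^S$ as an $\mathfrak{l}_i$-module on which $\mathfrak{gl}_S$ acts in the standard way and the other summands act by zero. Since $c\notin J_i$, one has $[E_{a'b'},E_{ac}]=\delta_{b'a}E_{a'c}$ for all $a',b'\in J_i$. This says that the linear map
\[
\C^S\otimes\V_N\to\V_N,\qquad e_a\otimes v\mapsto\dot\pi_N(E_{ac})v,
\]
is $\mathfrak{l}_i$-equivariant. By Lemma~\ref{lem:rep}~(ii), the operator $\dot\pi_N(E_{ac})$ sends the component labelled $\kappa$ into the sum of the components labelled $\kappa+e_b$, $b\in S$. As $F_i$ is nondecreasing, $F_i(\kappa/N)\geq t$ implies $F_i\{(\kappa+e_b)/N\}\geq t$. So $\mathcal{E}_t(B_i)$ is preserved in this case too.

By connectedness, $\mathcal{E}_t(B_i)$ is invariant under $\pi_N(\mathcal{G}_i)$. The matrices $U_i$ and $V$ have the same $i$th column block, so $U_i^*V\in\mathcal{G}_i$. Therefore
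\[
\pi_N(V)\,\mathcal{E}_t(B_i)=\pi_N(U_i)\,\pi_N(U_i^*V)\,\mathcal{E}_t(B_i)=\pi_N(U_i)\,\mathcal{E}_t(B_i)=\mathcal{E}_t(A_i).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:limit}}]
For a complex $p\times p$ matrix $M$, put $\widehat M=\dot\pi_N(M)/N$. Inner products are linear in the second argument.

\emph{Step 1: mixed moments.} Let $\xi$ be a unit highest weight vector of $\V_1$. By Lemma~\ref{lem:rep}~(i), one may take $\V_N$ to be the subrepresentation of $\V_1^{\otimes N}$ generated by $\xi^{\otimes N}$. Then $\widehat M$ is the restriction of the average of $N$ copies of $\dot\pi_1(M)$, one on each tensor factor. In particular, $\|\widehat M\|\leq m\|M\|$ for all $N$.

Put $\xi_U=\pi_1(U)\xi$. By Schur's lemma, the mean of the projection onto $\xi_U^{\otimes N}=\pi_N(U)\xi^{\otimes N}$ is the identity of $\V_N$ divided by $\dim\V_N$. Hence
\[
\tau_N(\widehat M_1\cdots\widehat M_r)=\EE\,\langle\xi_U^{\otimes N},\widehat M_1\cdots\widehat M_r\,\xi_U^{\otimes N}\rangle.
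\]
Expand the product as an average of $N^r$ uniformly bounded terms. In all but a fraction $O(1/N)$ of them, the $r$ operators act on distinct factors, and the inner product then factorizes. Since $\langle\xi,\dot\pi_1(E_{ab})\xi\rangle=\delta_{ab}\mu_a$, one has
\[
\langle\xi_U,\dot\pi_1(M)\xi_U\rangle=\tr\{U^*MU\diag(\mu)\}=\tr(M\HH).
\]
It follows that
\begin{equation}\label{eq:mixed}
\lim_{N\to\infty}\tau_N(\widehat M_1\cdots\widehat M_r)=\EE\{\tr(M_1\HH)\cdots\tr(M_r\HH)\}.
\end{equation}
Define the \emph{symbol} of a noncommutative polynomial in the operators $\widehat M$ to be the random variable obtained by replacing each $\widehat M$ with $\tr(M\HH)$. By \eqref{eq:mixed}, the normalized trace of any fixed polynomial converges to the mean of its symbol.

\emph{Step 2: power sums.} For a cell $S$ and $r\in\N$, set
\[
C_{S,r}=\sum_{a_1,\ldots,a_r\in S}\widehat E_{a_1a_2}\widehat E_{a_2a_3}\cdots\widehat E_{a_ra_1}.
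\]
Its symbol is $\tr\{(\HH_S)^r\}$. By Lemma~\ref{lem:rep}~(iii), it acts as a scalar on each $\mathfrak{gl}_S$-isotypic component.

To estimate this scalar, let $\eta$ be a unit highest weight vector for $\mathfrak{gl}_S$, of weight $(\kappa_a)_{a\in S}$. Then $\widehat E_{aa}\eta=(\kappa_a/N)\eta$, and $\widehat E_{ab}\eta=0$ for $a<b$. For $a>b$,
\[
\|\widehat E_{ab}\eta\|^2=\langle\eta,[\widehat E_{ba},\widehat E_{ab}]\eta\rangle=(\kappa_b-\kappa_a)/N^2\leq m/N.
\]
Thus $\widehat E_{ab}\eta=\delta_{ab}(\kappa_a/N)\eta+O(N^{-1/2})$ for all $a,b\in S$. Applying this $r$ times, and using $\|\widehat E_{ab}\|\leq m$, one finds that the scalar equals
\begin{equation}\label{eq:casimir}
\sum_{a\in S}(\kappa_a/N)^r+O(N^{-1/2}),
\end{equation}
uniformly over the components.

\emph{Step 3: approximation.} Let $\mathcal{K}_i$ be the compact set of vectors $x\in[0,m]^{p_i}$ that are nonincreasing along each cell of $J_i$. It contains all the vectors $\kappa/N$ and all values of $\Lambda_i(V_i^*\HH V_i)$. The power sums $\sum_{a\in S}x_a^r$, over cells $S\subseteq J_i$ and $r\in\N$, separate the points of $\mathcal{K}_i$. Given $\varepsilon>0$, the Stone--Weierstrass theorem provides a real polynomial in these power sums that is within $\varepsilon$ of $F_i$ on $\mathcal{K}_i$.

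Let $B_i'$ be the same polynomial in the operators $C_{S,r}$, and put $A_i'=\pi_N(U_i)B_i'\pi_N(U_i)^*$. Both $B_i$ and $B_i'$ are scalar on the $\mathfrak{l}_i$-isotypic components, which are mutually orthogonal. So \eqref{eq:casimir} gives
\[
\|A_i-A_i'\|=\|B_i-B_i'\|\leq\varepsilon+o(1).
\]
Conjugation by $\pi_N(U_i)$ replaces $\widehat M$ with the operator attached to $U_iMU_i^*$. In the symbol, this replaces $\HH$ with $U_i^*\HH U_i$, whose $i$th diagonal block is $V_i^*\HH V_i$. Hence the symbol of $A_i'$ is within $\varepsilon$ of $F_i\{\Lambda_i(V_i^*\HH V_i)\}$.

Apply Step~1 to $(A_1'+\cdots+A_d')^k$, and then let $\varepsilon\downarrow0$. All the operators and symbols are uniformly bounded, so this proves the proposition for $\Psi(x)=x^k$. Weierstrass's theorem extends it to continuous $\Psi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Write $f_i(X)=F_i\{\Lambda_i(Q_i^*XQ_i)\}$ as in Definition~\ref{def:increasing}. Replacing $V_i$ with $V_iQ_i$, and using the invariance of $\HH$ under $Q_1\oplus\cdots\oplus Q_d$, one may assume that $Q_i=I_{p_i}$.

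By unitary invariance, $V_i^*\HH V_i$ has the law of $\HH_{ii}$. The two sums therefore have the same mean. Moreover, Lemma~\ref{lem:approx}, applied to the law of $\Lambda_i(\HH_{ii})$, approximates both sums in $L^1$ at once. So the $F_i$ may be assumed bounded and continuous. It remains to show that, for convex $\Psi$,
\begin{equation}\label{eq:goal}
\EE\,\Psi\left[\sum_{i=1}^dF_i\{\Lambda_i(V_i^*\HH V_i)\}\right]\geq\EE\,\Psi\left[\sum_{i=1}^dF_i\{\Lambda_i(\HH_{ii})\}\right].
\end{equation}

The matrix $\HH$ has the law of $U\diag\{\lambda(\HH)\}U^*$, with $U$ an independent Haar unitary matrix. By conditioning, one may assume that $\lambda(\HH)=\mu$ is deterministic. Both sides of \eqref{eq:goal} are continuous in $\mu$ and in $V=(V_1,\ldots,V_d)$, which permits two further reductions.

First, $\mu$ may be assumed rational. Replacing $\HH$ with $c\HH+c'I_p$, where $c>0$, applies the same increasing affine map to all the spectra involved, and this can be absorbed into the $F_i$. So $\mu$ may be assumed to have nonnegative integer entries.

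Second, $V$ may be assumed invertible. Indeed, $V'=V+\varepsilon I_p$ is invertible for all small $\varepsilon>0$, and it remains so when each column block $V_i'$ is replaced with $V_i'(V_i'^*V_i')^{-1/2}$. These normalized blocks have orthonormal columns and tend to $V_i$.

Now form the operators of Definition~\ref{def:operators}. By Proposition~\ref{prop:invariance}, the hypothesis of Proposition~\ref{prop:flags} holds with $G=\pi_N(V)$. Hence, for every $N$,
\[
\tau_N\{\Psi(A_1+\cdots+A_d)\}\geq\tau_N\{\Psi(B_1+\cdots+B_d)\}.
\]
By Proposition~\ref{prop:limit}, the left-hand side tends to the left-hand side of \eqref{eq:goal}. The same proposition with $V=U_1=\cdots=U_d=I_p$ handles the right-hand side. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:wishart}}]
By Remark~\ref{rem:wishart}, one may write $\X=\Sigma^{1/2}\HH\Sigma^{1/2}$ with $\HH\sim\mathcal{CW}_p(\beta,I_p)$. Let $V_i$ be the $i$th column block of $\Sigma^{1/2}$, multiplied on the right by $\Sigma_{ii}^{-1/2}$. Then $V_i^*V_i=I_{p_i}$ and $\Y_i=V_i^*\HH V_i$. The blocks $\HH_{ii}$ are independent and have the laws of the $\Y_i$, so (i) follows from Theorem~\ref{thm:main}.

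For (ii), suppose first that each $h_i$ is bounded and bounded away from zero. If the $h_i$ are nondecreasing, apply (i) to the maps $\ln(h_i\circ f_i)$ with $\Psi(x)=e^x$. If they are nonincreasing, apply it to the maps $-\ln(h_i\circ f_i)$ with $\Psi(x)=e^{-x}$. In general, replace $h_i$ with $\varepsilon+\min(h_i,K)$, let $\varepsilon\downarrow0$, and then let $K\uparrow\inf\emptyset=\infty$.

Finally, $|\X_{ii}|=|\Sigma_{ii}|\,|\Y_i|$, so \eqref{eq:puod} is (ii) for indicator functions of half-lines.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:real}}]
The hypothesis means that $\alpha/2\in\N\cup(p-1,\infty)$. By Remark~\ref{rem:wishart}, one may write $\X=(\mathfrak{Z}+\overline{\mathfrak{Z}})/2$ with $\mathfrak{Z}\sim\mathcal{CW}_p(\alpha/2,2\Sigma)$. Let $\Y_i$ be the standardized blocks of $\mathfrak{Z}$. As $C_i$ is real and symmetric,
\[
T_i=\tr(C_i\mathfrak{Z}_{ii})=2\,\tr(\Sigma_{ii}^{1/2}C_i\Sigma_{ii}^{1/2}\,\Y_i).
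\]
This is a spectrally increasing function of $\Y_i$, so (i) follows from Theorem~\ref{thm:wishart}.

For (ii), the matrices $\mathfrak{Z}_{ii}$ and $\overline{\mathfrak{Z}}_{ii}$ have the same determinant. The log-concavity of the determinant on $\mathcal{H}_+^{p_i}$ thus gives $|\X_{ii}|\geq|\mathfrak{Z}_{ii}|$. By Theorem~\ref{thm:wishart}~(ii),
\[
\EE\left\{\prod_{i=1}^dh_i(|\X_{ii}|)\right\}\geq\EE\left\{\prod_{i=1}^dh_i(|\mathfrak{Z}_{ii}|)\right\}\geq\prod_{i=1}^d\EE\{h_i(|\mathfrak{Z}_{ii}|)\}.
\]
By the complex Bartlett decomposition \cite{Goodman}, $|\mathfrak{Z}_{ii}|$ has the law of $|\Sigma_{ii}|\prod_{j=0}^{p_i-1}\chi^2_{\alpha-2j}$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:horn}}]
Let $\HH=U\diag(\mu)U^*$ with $U$ Haar, and fix $\varepsilon>0$. By Horn's theorem \cite{MOA}, some Hermitian matrix with spectrum $\mu$ has diagonal $(t_1,\ldots,t_p)$. Hence $\PP(\HH_{ii}>t_i-\varepsilon\text{ for all }i)>0$.

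Apply Theorem~\ref{thm:main} with $f_i$ the indicator of $(t_i-\varepsilon,\infty)$ and $\Psi(x)=(x-p+1)_+$. It shows that $\PP(v_i^*\HH v_i>t_i-\varepsilon\text{ for all }i)>0$. The matrices with spectrum $\mu$ form a compact set, so one may let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:noncentral}}]
Transposition does not change the nonzero eigenvalues, so one may assume $n\geq q$. By Lemma~\ref{lem:approx}, applied to the average of the two laws, $F$ may be assumed bounded and continuous. By orthogonal invariance, each side depends only on the spectrum of $MM^\top$ or of $M'M'^\top$, and it does so continuously. One may therefore assume that both spectra are positive and simple.

Let $x(t)$ and $y(t)$ be the solutions in Lemma~\ref{lem:sde} started from $\lambda(MM^\top)$ and $\lambda(M'M'^\top)$, and driven by the same Brownian motions. It suffices to prove that $x(1)\leq y(1)$ almost surely.

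Put $\Delta_i=x_i-y_i$. Its quadratic variation satisfies
\[
\rd\langle\Delta_i\rangle=4(\sqrt{x_i}-\sqrt{y_i})^2\,\rd t\leq4|\Delta_i|\,\rd t,
\]
so its local time at zero vanishes \cite[Lemma~IX.3.3]{RY}. Write $K(s)=\{i:\Delta_i(s)>0\}$. As $\Delta_i(0)\leq0$, Tanaka's formula gives
\[
\sum_{i=1}^q\{\Delta_i(t)\}_+=L(t)+\int_0^t\sum_{i\in K(s)}\sum_{j\neq i}\left(\frac{x_i+x_j}{x_i-x_j}-\frac{y_i+y_j}{y_i-y_j}\right)\rd s,
\]
where $L$ is a continuous local martingale with $L(0)=0$.

The terms with $i,j\in K(s)$ cancel by antisymmetry. If $i\in K(s)$ and $j\notin K(s)$, the summand equals
\[
\frac{2(y_ix_j-x_iy_j)}{(x_i-x_j)(y_i-y_j)}.
\]
The denominator is positive because both vectors are strictly decreasing. The numerator is nonpositive because $x_i>y_i\geq0$ and $0\leq x_j\leq y_j$. Thus $0\leq\sum_i\{\Delta_i(t)\}_+\leq L(t)$. A nonnegative local martingale started at zero vanishes identically, which proves the claim.
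\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:factor}}]
By truncation, the $F_i$ may be assumed bounded. Write $\X_{ii}=Y_iY_i^\top$ with $Y_i=b_iG_0+(1-b_i^2)^{1/2}G_i$, where $G_0,\ldots,G_d$ are independent standard Gaussian $q\times\alpha$ matrices. Given $G_0$, the blocks are independent. By Theorem~\ref{thm:noncentral}, or trivially when $|b_i|=1$,
\[
\EE[F_i\{\lambda(\X_{ii})\}\mid G_0]=\psi_i\{\lambda(G_0G_0^\top)\}
\]
for some nonnegative nondecreasing $\psi_i$. The ordered eigenvalues of a Wishart matrix with identity scale are associated \cite{DH}. Hence the mean of the product of the $\psi_i\{\lambda(G_0G_0^\top)\}$ is at least the product of their means.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:power}}]
Multiplying $Y$ and $Z$ on the left by $\Sigma^{-1/2}$ leaves $\ell$ unchanged, so one may assume $\Sigma=I_q$. The matrix $S=ZZ^\top$ is then orthogonally invariant and independent of $Y$. The power of a test with critical function $\varphi(\ell)$ thus equals $\EE\,F\{\lambda(YY^\top)\}$, where
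\[
F(x)=\EE\,\varphi\big[\lambda\{S^{-1/2}\diag(x_+)S^{-1/2}\}\big].
\]
By Weyl's monotonicity theorem, $F$ is nondecreasing. Theorem~\ref{thm:noncentral} now applies.
\end{proof}

\section{Possible extension: real minors without loss}\label{sec:extension}

Two steps separate Corollary~\ref{cor:real} from Conjecture~\ref{conj}. First, the complex matrix $\mathfrak{Z}$ used in its proof is available for all $\Sigma$ only when $\alpha/2\in\N\cup(p-1,\infty)$. For diagonal entries and general $p$, the smallest integer case left open is $\alpha=3$. Second, the bound $|\X_{ii}|\geq|\mathfrak{Z}_{ii}|$ is not an equality when $p_i\geq2$.

By Remark~\ref{rem:one}, these gaps cannot be closed by a real version of Theorem~\ref{thm:main}. A proof of Conjecture~\ref{conj} must use the law of the spectrum, or the number of degrees of freedom, and not only orthogonal invariance.

\appendix
\section{Technical lemmas}\label{app:A}

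The first lemma lists standard facts about representations of general linear groups; see \cite{GW}.

\begin{lemma}\label{lem:rep}
In the notation of Section~\ref{sec:prelim}, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\V_1$ is a subrepresentation of $(\C^p)^{\otimes m}$. If $\xi$ is its highest weight vector, then $\xi^{\otimes N}$ generates an irreducible subrepresentation of $\V_1^{\otimes N}$ with highest weight $N\mu$.
\item (Pieri's rule.) The tensor product of $\C^q$ with the irreducible polynomial $\mathfrak{gl}_q$-module of highest weight $\kappa$ is the direct sum of the irreducible modules with highest weights $\kappa+e_b$, over those $b$ for which $\kappa+e_b$ is nonincreasing.
\item For each $r\in\N$, the element $\sum_{a_1,\ldots,a_r}E_{a_1a_2}\cdots E_{a_ra_1}$ of the universal enveloping algebra of $\mathfrak{gl}_q$ is central.
\end{enumerate}
\end{lemma}

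The second lemma removes regularity assumptions on monotone functions.

\begin{lemma}\label{lem:approx}
Let $\rho$ be a probability measure on $\R^q$. Every nondecreasing $F\in L^1(\rho)$ is an $L^1(\rho)$ limit of bounded continuous nondecreasing functions.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:approx}}]
After truncating $F$ and discretizing its values, it suffices to treat the indicator of a Borel set $A$ with $A+[0,\infty)^q=A$. Choose a nonempty compact set $K\subseteq A$ with $\rho(A\setminus K)$ small. The set $K'=K+[0,\infty)^q$ is closed and lies between $K$ and $A$. The functions $x\mapsto\{1-k\,\mathrm{dist}(x,K')\}_+$ are continuous and nondecreasing, and they decrease to the indicator of $K'$ as $k\to\infty$.
\end{proof}

The third lemma describes the eigenvalues of a Wishart process; see Bru \cite{Bru} and Graczyk and Ma\l ecki \cite{GM}.

\begin{lemma}\label{lem:sde}
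Let $n\geq q$, and let $M$ be a real $q\times n$ matrix such that $MM^\top$ has positive simple eigenvalues. For independent standard Brownian motions $w_1,\ldots,w_q$, the system
\[
\rd x_i=2\sqrt{x_i}\,\rd w_i+\left(n+\sum_{j\neq i}\frac{x_i+x_j}{x_i-x_j}\right)\rd t,\qquad x(0)=\lambda(MM^\top),
\]
has a unique strong solution, with $x_1(t)>\cdots>x_q(t)\geq0$ for all $t\geq0$. This solution has the law of $\lambda[\{M+W(t)\}\{M+W(t)\}^\top]$, where $W$ is a standard $q\times n$ Brownian matrix.
\end{lemma}

\end{document}
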